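\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\rank}{\mathop{\mathrm{rank}}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\begin{document}

\title[Distance to a Commutative Space]{A Note on the Distance from a False
Noncommutative Space to a Commutative One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coordinates of a false noncommutative space can be made commutative by a
bounded shift. We prove that the infimum of the squared length of such a shift
is $\frac12\tr|\theta|+O(\|\theta\|)$, uniformly in the dimension. The first
term is the limit set by the uncertainty relation, and the second cannot be
dropped.
\end{abstract}
\maketitle

Noncommuting coordinates appear in the low energy description of branes and of
charges in a strong magnetic field; for background and references see
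\cite{SW,DN}. In the flat case one has coordinates $x^\mu$ and translation
generators $p_\mu$, $\mu=1,\dots,D=2d$, with
\begin{equation}\label{alg}
 [x^\mu,x^\nu]=\ii\theta^{\mu\nu},\qquad
 [p_\mu,x^\nu]=-\ii\delta_\mu^\nu,\qquad
 [p_\mu,p_\nu]=-\ii B_{\mu\nu},
\end{equation}
where $\theta$ is nondegenerate. We use Euclidean signature, understand all
such relations in the exponentiated (Weyl) form, and let (\ref{alg}) act
irreducibly on a Hilbert space $\hh$. A rotation brings $\theta$ to
$2\times2$ blocks with $\theta^{2m-1,2m}=\theta_m>0$. We put
\[
 \tau=\sum_m\theta_m=\tfrac12\tr|\theta|,\qquad \|\theta\|=\max_m\theta_m .
\]

Sochichiu \cite{S} observed that the nature of this space is governed by
$r=\rank(B-\theta^{-1})$. For $r=0$ it is genuinely noncommutative. For $r=D$
the noncommutativity is false, in that a shift linear in $p$ makes the
coordinates commute. The critical point $r=0$ was studied further in
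\cite{NP,BNS}, and a recent account of linear shifts is \cite{Ch}.

A linear shift is unbounded, so on some states the new coordinates are
arbitrarily far from the old ones. Here we admit all shifts and ask how short
they can be. Say that a $D$-tuple $T$ of self-adjoint operators has
\emph{type} $\vartheta$ if $[T^\mu,T^\nu]=\ii\vartheta^{\mu\nu}$. For tuples we
write $\langle T\phi,S\psi\rangle=\sum_\mu\langle T^\mu\phi,S^\mu\psi\rangle$,
and define $\|T\psi\|$ and $\|T\|$ accordingly. The quantity of interest is
\begin{equation}\label{delta}
 \delta^2=\inf_X\|X-x\|^2=\inf_X\Big\|\sum_\mu(X^\mu-x^\mu)^2\Big\|,
\end{equation}
where $X$ runs over the bounded perturbations of $x$ of type $0$. If there are
none, $\delta=\infty$.

Haagerup and R{\o}rdam \cite{HR} proved that a canonical pair has such a
perturbation precisely when its multiplicity is infinite, and Gao \cite{G}
extended their construction to all $D$. The best estimate we know of is that of
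Gerhold and Shalit \cite{GS},
\begin{equation}\label{gs}
 \|X^\mu-x^\mu\|\le\tfrac{5}{\sqrt2}\,\|\theta\|^{1/2}\quad\text{for each }\mu .
\end{equation}
Applied block by block, it gives $\delta^2\le25\,\tau$.

Our result is the following. \emph{For $r=0$ one has $\delta=\infty$. For
every $r>0$, maximal or not,}
\begin{equation}\label{main}
 \boxed{\ \tau\le\delta^2\le\tau+C\|\theta\|\ }
\end{equation}
\emph{where $C$ is a universal constant, independent of $D$, $\theta$ and $B$.
The first inequality is strict if $D\le12$ and all $\theta_m$ are equal.} The
main point is the upper bound, which determines $\delta^2$ up to the
contribution of a bounded number of planes. Along the way we improve
(\ref{gs}) itself: \emph{for $r>0$ there is a tuple $X$ of type $0$ such that}
\begin{equation}\label{dir}
 \|\lambda_\mu(X^\mu-x^\mu)\|\le2\,(\lambda\cdot|\theta|\lambda)^{1/2}
 \quad\text{\emph{for all} }\lambda\in\mathbb R^D .
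\end{equation}

\medskip
We first fix the representation. Let $F$ be the Fock space of $d$ oscillators
$a_m$, with vacuum $\Omega$, and put
\[
 y_\pm=\alpha+\alpha^*,\qquad \alpha^{2m-1}=\sqrt{\theta_m/2}\;a_m,\qquad
 \alpha^{2m}=\mp\ii\sqrt{\theta_m/2}\;a_m .
\]
Then $y_\pm$ has type $\pm\theta$. For a vector $\phi$ with $n$ quanta,
\begin{equation}\label{fock}
 \|\alpha\phi\|^2\le n\|\theta\|\,\|\phi\|^2,\qquad
 \|\alpha^*\phi\|^2=\tau\|\phi\|^2+\|\alpha\phi\|^2,\qquad
 \sum_\mu\alpha^\mu\alpha^\mu=0 .
\end{equation}
By the Stone--von Neumann theorem every tuple of type $\theta$ is a multiple
of $y_+$. The operators $\pi_\mu=p_\mu+\theta^{-1}_{\mu\nu}x^\nu$ of \cite{S}
commute with $x$ and have type $\theta^{-1}-B$. Hence
$\hh=F\otimes L^2(\mathbb R^{r/2})$ and $x=y_+\otimes1$. The multiplicity is one
for $r=0$ and countably infinite for $r>0$.

The case $r=0$ is settled by the standard index argument (for $D=2$ the
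statement is in \cite{HR}; see also \cite{LW}). With Hermitian Dirac matrices,
\[
 (\gamma_\mu x^\mu)^2=\sum_m\theta_m(2a_m^*a_m+1+\ii\gamma_{2m-1}\gamma_{2m}).
\]
So $\gamma_\mu x^\mu$ has compact resolvent and one zero mode, and its chiral
index is $\pm1$. If $X-x$ is bounded, $\gamma_\mu X^\mu$ has the same index. For
commuting $X$, however, the kernel of $\gamma_\mu X^\mu$ is
$\bigcap_\mu\ker X^\mu$ tensored with the whole spinor space, and the index is
zero. Thus $\delta=\infty$.

\medskip
From now on $r>0$. We begin with the \emph{lower bound}. Let $X=x+\Delta$ have
type $0$, and let $z$ lie in its joint spectrum. Subtracting $z$ from both $X$
and $x$, we may assume that there are unit vectors $\psi$ with $\|X\psi\|$
arbitrarily small. By (\ref{fock}),
\begin{equation}\label{unc}
 \tau+2\|\alpha\psi\|^2=\|x\psi\|^2\le(\|\Delta\|+\|X\psi\|)^2 ,
\end{equation}
which proves $\delta^2\ge\tau$.

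Suppose that equality holds and that all $\theta_m$ are equal, say to $1$. Take
a sequence of $X$ and $\psi$ as above with $\|\Delta\|^2\to d$ and
$\|X\psi\|\to0$. The relations in this paragraph hold up to terms tending to
zero. By (\ref{unc}) the excited part $\psi'$ of $\psi$ satisfies
$\|x\psi'\|\to0$, so we may assume $a_j\psi=0$ exactly. Put
\[
 \psi_j=a_j^*\psi,\qquad A_j=(X^{2j-1}+\ii X^{2j})/\sqrt2=a_j+K_j .
\]
Then $K_j\psi=0$ and $K_j^*\psi=-\psi_j$. The operator
$Q=\sum_\mu(\Delta^\mu)^2=\sum_j(K_j^*K_j+K_jK_j^*)$ has norm $d$ and
expectation $d$ in $\psi$. Hence $d\psi=Q\psi=-\sum_jK_j\psi_j$, that is,
$\sum_jA_j\psi_j=0$. Since the $A_j$ are commuting normal operators,
\[
 \sum_{i,j}\langle A_i^*\psi_j,A_j^*\psi_i\rangle=\Big\|\sum_jA_j\psi_j\Big\|^2=0 .
\]
So the symmetric and antisymmetric parts of the array $A_i^*\psi_j$ have the
same norm $\nu$, and $\sum_{i,j}\|A_i\psi_j\|^2=2\nu^2$. Now
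$K_i\psi_j=A_i\psi_j-\delta_{ij}\psi$ and
$K_i^*\psi_j=A_i^*\psi_j-a_i^*a_j^*\psi$, where the array $a_i^*a_j^*\psi$ is
symmetric and has squared norm $d(d+1)$. Therefore
\[
 d^2\ge\sum_j\langle\psi_j,Q\psi_j\rangle
 \ge d+3\nu^2+\big(\sqrt{d(d+1)}-\nu\big)^2\ge d+\tfrac34d(d+1).
\]
This forces $d\ge7$, so the inequality is strict for $D\le12$.

\medskip
We turn to the \emph{upper bounds}. It is enough to construct nearby tuples of
types $\theta$ and $0$ on any separable Hilbert space. After taking countably
many copies, the Stone--von Neumann theorem carries them to $\hh$.

Types add when tuples on different tensor factors are added. Thus adding
$y_\pm$ changes the type by $\pm\theta$, and on the vacuum the squared length of
this shift is exactly $\tau$. Compression to the vacuum, in both directions, is
also the starting point of \cite{GS}. We shall use a chain of such oscillators.
When one of them is excited it is included in both $x$ and $X$, and the next one
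carries the difference. To prove (\ref{main}) we make this transfer slowly, by a
version of Berg's gradual exchange \cite{B,H}.

The transfer is performed by a commuting tuple on two neighbouring sites. Let
$q=\beta+\beta^*$ be the sum of $y_+$ and $y_-$, in either order, on
$F\otimes F$. Here $\beta$ is the annihilation part, and $N$ will denote the
number of quanta on the two sites. Let $f_0,f_1,\dots$ be the basis of
$\ell^2$, and $e$ one more unit vector. We shall choose
\begin{itemize}
\item an operator $Rf_k=\rho_kf_k$ with $\rho_0=0$ and $0\le\rho_k\le1$;
\item unitaries $V_n:\mathbb Ce\oplus\ell^2\to\ell^2$, $n\ge0$, with
$V_0e=f_0$ and finitely many nonzero entries in each row and column;
\item a nondecreasing function $s(n)$ with $s(0)=0$ and $s(\infty)=1$.
\end{itemize}
On $F\otimes F\otimes(\mathbb Ce\oplus\ell^2)$ the tuple
$Z=V_N^*(q\otimes R)V_N$ has type $0$. It splits as $Z=Z_0+E$, where
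\begin{equation}\label{Z}
\begin{gathered}
 Z_0=\beta^*\,(s(N)\oplus R)+\text{h.c.},\qquad E=\beta^*g(N)+\text{h.c.},\\
 g(n)=V_{n+1}^*RV_n-(s(n)\oplus R).
\end{gathered}
\end{equation}
All three tuples annihilate $\Omega\otimes\Omega\otimes e$, and we restrict them
to its orthogonal complement $G$.

To build the chain, consider finite words $w$ in the letters
$\bullet,0,1,2,\dots$. The letter $\bullet$ occupies one site and gives it
weight $1$. The letter $k$ occupies two consecutive sites and gives both of them
weight $\rho_k$. Let $|w|$ be the number of sites and $F_w=F^{\otimes|w|}$. Site
$j$ carries $y_j=\alpha_j+\alpha_j^*$, a copy of $y_+$ for odd $j$ and of $y_-$
for even $j$. Let $T_w$ be the weighted sum of the $y_j$ on $F_w$. A letter $k$
contributes nothing to the type, so $T_w$ has type $\theta$ for odd $|w|$ and
type $0$ for even $|w|$.

Call a word \emph{closed} if it does not end in $\bullet$; this includes the
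empty word. Our Hilbert space is the direct sum, over all words, of the spaces
\[
 H_w=F_w\quad(w\text{ closed}),\qquad
 H_{w\bullet}=F_w\otimes\Omega^\perp\quad(w\text{ arbitrary}).
\]
We group these spaces into blocks, each carrying a tuple:
\begin{align*}
 &H_\emptyset=\mathbb C, &&\text{with the zero tuple},\\
 &\mathcal A_w=H_w\oplus H_{w\bullet}=F_w\otimes F\quad(w\text{ closed}),
 &&\text{with }T_{w\bullet},\\
 &\mathcal B_w=H_{w\bullet}\oplus H_{w\bullet\bullet}\oplus\bigoplus_kH_{wk}
 =F_w\otimes G, &&\text{with }T_w+Z .
\end{align*}
A missing last site is understood to be in the vacuum. In $\mathcal B_w$ the
first two summands have internal state $e$, the summand $H_{wk}$ has internal
state $f_k$, and $Z$ acts on the sites $|w|+1$, $|w|+2$.

Every summand lies in exactly two blocks, one of each type. Indeed,
$H_\emptyset$ lies in its own block and in $\mathcal A_\emptyset$, and $H_{wk}$
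lies in $\mathcal B_w$ and $\mathcal A_{wk}$. The space $H_{w\bullet}$ lies in
$\mathcal B_w$, and also in $\mathcal A_w$ if $w$ is closed, or in
$\mathcal B_u$ if $w=u\bullet$. We define $x$ as the direct sum over the blocks of
type $\theta$, and $X$ as the direct sum over the blocks of type $0$. The
commutation relations then hold exactly, and only the size of $\Delta=X-x$
remains to be estimated.

Fixing a word and the number of quanta $n_j$ on each of its sites gives a
finite-dimensional subspace, which we call a \emph{cell}. The algebraic span of
the cells is invariant under $x$ and $X$. On each block the tuple changes the
total number of quanta by one and grows at most as its square root. So this span
consists of analytic vectors, and by Nelson's theorem it is a core for every
$x^\mu$ and $X^\mu$. It suffices to bound $\Delta$ there.

Write $\Delta=\Delta_0+\mathcal E$, where $\Delta_0$ is obtained by putting
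$Z_0$ in place of $Z$. Then $\mathcal E$ is the difference of two direct sums of
copies of $E$. Also $\Delta_0=\Delta_++\Delta_-$, where $\Delta_+$ creates a
quantum and $\Delta_-$ is its adjoint. To a cell with $J$ sites we attach the
numbers
\[
 (n,n')=\begin{cases}
 (\infty,\infty)&\text{if its word is closed},\\
 (n_J,\infty)&\text{if its word is $w\bullet$ with $w$ closed},\\
 (n_J,\,n_{J-1}+n_J)&\text{if its word ends in $\bullet\bullet$}.
 \end{cases}
\]
Put $t=1-s$, and abbreviate $s=s(n)$, $s'=s(n')$, and so on. On a cell of
$H_{w\bullet}$ the creation parts of its two block tuples, with $Z_0$ for $Z$,
exceed that of $T_w$ by $s(\alpha_J^*+\alpha_{J+1}^*)$ and by
$s'\alpha_J^*-t'\alpha_{J-1}^*$. On a cell of a closed word they differ by
$\alpha_{J+1}^*$. Hence on every cell
\begin{equation}\label{plus}
 \pm\Delta_+=t'\alpha_{J-1}^*-(s'-s)\alpha_J^*+s\,\alpha_{J+1}^* .
\end{equation}
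The absolute values of the three coefficients add up to one. This is what will
give the sharp leading term.

\medskip
The simplest choice of the data already \emph{proves} (\ref{dir}). Let
$\rho_k=1$ for $k\ge1$, $s(n)=1$ for $n\ge1$, and $V_nf_l=f_{l+1}$ for $l\ge1$.
Let $V_n$ send $(e,f_0)$ to $(f_0,f_1)$ if $n=0$, and to $(f_1,f_0)$ otherwise.
Then $g(0)=|e\rangle\langle f_0|$, all other $g(n)$ vanish, and
$\Delta_+=\pm\alpha_{J+1}^*$.

On any site $\lambda\cdot\alpha^*\Omega=\sigma\chi$, where $\chi$ is a unit
vector and $\sigma^2=\frac12\lambda\cdot|\theta|\lambda$. Therefore
$\lambda\cdot\Delta=\sigma(L+L^*)$, where $L$ is the sum of three partial
isometries,
\begin{align*}
 H_w\ni\phi&\mapsto\pm\phi\otimes\chi\in H_{w\bullet},\\
 H_{w\bullet}\ni\phi\otimes\chi&\mapsto\pm\phi\otimes\Omega\otimes\Omega\in H_{w0},\\
 H_{w0}\ni\phi\otimes\Omega\otimes\Omega&\mapsto
 \pm\phi\otimes\Omega\otimes\chi\in H_{w\bullet\bullet},
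\end{align*}
each summed over all $w$. Their ranges are mutually orthogonal: inside
$H_{w\bullet\bullet}$, the range of the first has the next to last site in
$\Omega^\perp$. The initial spaces of the last two are also orthogonal. So
$L^*L\le2$ and $\|\lambda\cdot\Delta\|\le2\sqrt2\,\sigma$, which is (\ref{dir}).
Summing over the coordinates gives
\begin{equation}\label{eight}
 \delta^2\le8\tau .
\end{equation}

\medskip
We now \emph{prove the upper bound in} (\ref{main}). Choose units in which
$\|\theta\|=1$, and let $1\le M\le\tau$ be a parameter. Below, $C$ denotes
universal constants which may change from line to line. Put
\[
 s(n)=\frac n{n+M},\qquad h(n)=s(n)t(n)+\frac1M,\qquad h(\infty)=\frac1M .
\]
Since $nt(n)=Ms(n)$, we have
\begin{equation}\label{elem}
 (n+1)\,t(n)^2\le Mh(n),\qquad (\tau+n)\,t(n)\le\tau .
\end{equation}
Both $t$ and $h$ change by at most a factor $2$ when $n$ changes by one.

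Let
\[
 \rho(\kappa)=\tanh^2(\kappa/\sqrt M),\qquad \rho_k=\rho(k),\qquad
 \kappa_n=\sqrt M\,\operatorname{arsinh}\sqrt{n/M},
\]
so that $\rho(\kappa_n)=s(n)$. For $k\le\kappa\le k+1$ and
$\varphi=\frac\pi2(\kappa-k)$, define a unitary $V(\kappa)$ by
\begin{align*}
 e&\mapsto f_k\cos\varphi+f_{k+1}\sin\varphi, & f_l&\mapsto-f_l\quad(l<k),\\
 f_k&\mapsto-f_k\sin\varphi+f_{k+1}\cos\varphi, & f_l&\mapsto f_{l+1}\quad(l>k).
\end{align*}
The definitions agree at integer $\kappa$. We take $V_n=V(\kappa_n)$.

Let us estimate the error $E$ first. Fix $n$, and write $t=t(n)$ and
$\hat s=s(n)+1/M$. We claim that
\begin{equation}\label{g}
 \|g(n)\|\le\frac{Ct}{\sqrt M},\qquad
 \|g(n)e\|+\|g(n)^*e\|\le Ct\sqrt{\frac{\hat s}M}.
\end{equation}
Since $\tanh$ and $\log\cosh$ are $1$-Lipschitz, $\rho(\kappa)\le5\hat s$ for
$\kappa\le\kappa_n+2$, and $1-\rho(\kappa)\le Ct$ for $\kappa\ge\kappa_n-1$. Also
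\[
 \frac{d\rho}{d\kappa}=\frac{2\sqrt\rho\,(1-\rho)}{\sqrt M},\qquad
 \kappa_{n+1}-\kappa_n=\int_n^{n+1}\frac{\sqrt{t(z)}}{2\sqrt z}\,dz
 \le\sqrt{\frac t{n+1}}\le1 .
\]
Now split
\[
 g(n)=(V_{n+1}-V_n)^*RV_n+\big[V_n^*RV_n-(s(n)\oplus R)\big].
\]
For $k<\kappa<k+1$ the derivative of $V(\kappa)$ has norm $\pi/2$ and range in
the span of $f_k,f_{k+1}$. So the first term has norm at most
$C\hat s\sqrt{t/(n+1)}$. This is at most $Ct\sqrt{\hat s/M}$, because
$\hat s\le2(n+1)t/M$. For the second term let $k=\lfloor\kappa_n\rfloor$. It
vanishes on $f_l$ for $l<k$, and multiplies $f_l$ by
$\rho_{l+1}-\rho_l\le Ct/\sqrt M$ for $l>k$. On the span of $e$ and $f_k$ it is
the difference of two Hermitian matrices with spectra in $[\rho_k,\rho_{k+1}]$,
so its norm there is at most $\rho_{k+1}-\rho_k\le Ct\sqrt{\hat s/M}$. This
proves (\ref{g}).

Between the levels $N=n$ and $N=n+1$, the tuples $\beta$ and $\beta^*$ have norm
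at most $2\sqrt{\tau+n}\le2\sqrt{\tau/t}$. Together with (\ref{g}) and
$t\hat s\le h(n)$, this bounds both $E$ and $h(N)^{-1/2}|e\rangle\langle e|E$ by
$C\sqrt{\tau/M}$.

Let $W$ be the operator equal to $h+h'=h(n)+h(n')$ on each cell, and let $\Pi$
project onto the words which are not closed. On a block $\mathcal B_w$ we have
$\Pi=|e\rangle\langle e|$, and on the range of $\Pi$ the number $N$ is either $n$
or $n'$, so that $W\ge h(N)$. Consequently
\begin{equation}\label{err}
 \|\mathcal E\|+\|W^{-1/2}\Pi\,\mathcal E\|\le C\sqrt{\tau/M}.
\end{equation}

Next we estimate the main part $\Delta_0$. Let $\psi$ be a unit vector in the
span of the cells, and put $\Lambda=\|W^{1/2}\psi\|$. Fix a cell $\omega$ with $J$
sites. Denote by $\psi_j^\pm$ the component of $\psi$ in the cell which is linked
to $\omega$ by (\ref{plus}) and has one quantum more or less on site $j$. If there
is no such cell, it is zero. Up to signs, the component of $\Delta_0\psi$ in
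$\omega$ is the sum of the five tuples of vectors
\begin{gather*}
 \xi_1=t(n'-1)\,\alpha_{J-1}^*\psi_{J-1}^-,\qquad
 \xi_2=\big(s(n'-1)-s(n-1)\big)\,\alpha_J^*\psi_J^-,\\
 \eta_1=t'\alpha_{J-1}\psi_{J-1}^+,\qquad
 \eta_2=(s'-s)\,\alpha_J\psi_J^+,\qquad
 \eta_3=s\,\alpha_{J+1}\psi_{J+1}^+ .
\end{gather*}
The formula for $\xi_2$ also covers $n=1$, where $\psi_J^-$ belongs to the word
with the last letter deleted. If $n'=\infty$, then $\xi_1$ and $\eta_1$ are
absent. If $n=\infty$, only $\eta_3$ is present.

Since $s'-s\le s't$, the coefficients on site $J-1$ are at most $2t'$, and those
on site $J$ are at most $2s't$. Operators on different sites $i\ne j$ commute, so
\[
 \langle\alpha_i^*\phi,\alpha_j^*\phi'\rangle=\langle\alpha_j\phi,\alpha_i\phi'\rangle,
 \qquad
 \langle\alpha_i^*\phi,\alpha_j\phi'\rangle=\langle\alpha_j^*\phi,\alpha_i\phi'\rangle .
\]
We use the first identity for $\langle\xi_1,\xi_2\rangle$, and the second to move
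the creation operator in $\langle\xi_2,\eta_1\rangle$ to site $J-1$. Then
(\ref{fock}) and (\ref{elem}) give the following bounds. In them $c_i$ is the
coefficient of $\xi_i$, and the norms of the components $\psi_j^\pm$ involved are
omitted:
\begin{gather*}
 \|\xi_1\|^2\le\tau c_1^2+4Mh',\qquad \|\xi_2\|^2\le\tau c_2^2+4Mh,\qquad
 \|\xi_i\|\le2\sqrt{\tau t},\\
 \|\eta_1\|^2\le Mh',\qquad \|\eta_2\|^2\le Mh,\qquad \|\eta_3\|^2\le s^2\le Mh,\\
 \langle\xi_1,\eta_1\rangle=\langle\xi_2,\eta_2\rangle=0,\qquad
 |\langle\xi_1,\xi_2\rangle|\le4tt'\sqrt{nn'}\le4M\sqrt{hh'},\\
 |\langle\xi_1,\eta_2\rangle|,\ |\langle\xi_2,\eta_1\rangle|
 \le4s't't\sqrt{(\tau+n')(n+1)}\le4\sqrt{\tau M}\sqrt{hh'},\\
 |\langle\xi_i,\eta_3\rangle|\le2s\sqrt{\tau t}\le2\sqrt{\tau h}\le2\sqrt{\tau M}\,h .
\end{gather*}
The products $\langle\eta_i,\eta_j\rangle$ are bounded by the Cauchy--Schwarz
inequality.

On the cells of $\psi_{J-1}^\pm$ and $\psi_J^\pm$ we have $W\ge\frac12(h+h')$.
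This is clear when the word is unchanged. For $\psi_J^-$ with $n=1$ it follows
from $W\ge h(n'-1)+h(0)$. On the cell of $\psi_{J+1}^+$ we have $W\ge\frac12h$,
and this suffices for the terms containing $\eta_3$. Thus every contribution to
the squared norm in $\omega$, other than $\tau c_i^2$, is at most $C\sqrt{\tau M}$
times the product of the norms of the two corresponding components of
$W^{1/2}\psi$. Each cell is linked to at most five others, so these contributions
add up to at most $C\sqrt{\tau M}\Lambda^2$.

We collect the terms $\tau c_i^2$ according to the cell they come from. By
(\ref{plus}), a cell then receives $\tau$ times
\[
 t'^2+(s'-s)^2+s^2=1-st-s't'-(s+t')(s'-s)\le1-(h+h')+\frac2M .
\]
Altogether,
\begin{equation}\label{zero}
 \|\Delta_0\psi\|^2\le\tau+\frac{2\tau}M-\big(\tau-C\sqrt{\tau M}\big)\Lambda^2 .
\end{equation}
The same list of bounds gives $\|\Delta_-\psi\|\le C\sqrt M\Lambda$ and
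$\|W^{1/2}\Delta_+\psi\|\le C\sqrt\tau\Lambda$.

The negative term in (\ref{zero}) absorbs the interference between $\Delta_0$
and $\mathcal E$. Indeed, $\Delta_+=\Pi\Delta_+$, so (\ref{err}) yields
\begin{align*}
 2|\langle\Delta_0\psi,\mathcal E\psi\rangle|
 &\le2\|W^{1/2}\Delta_+\psi\|\,\|W^{-1/2}\Pi\,\mathcal E\psi\|
 +2\|\Delta_-\psi\|\,\|\mathcal E\psi\|\\
 &\le C\sqrt\tau\Lambda\sqrt{\tau/M}\le\tfrac12\tau\Lambda^2+C\tau/M .
\end{align*}
Adding (\ref{zero}) and $\|\mathcal E\psi\|^2$, we arrive at
\[
 \|\Delta\psi\|^2\le\tau-\big(\tfrac12\tau-C_1\sqrt{\tau M}\big)\Lambda^2+C_2\,\tau/M,
\]
with universal $C_1,C_2\ge1$. If $\tau\ge4C_1^2$, the choice $M=\tau/(4C_1^2)$
gives $\delta^2\le\tau+4C_1^2C_2$. If $\tau<4C_1^2$, then (\ref{eight}) gives
$\delta^2\le\tau+28C_1^2$. This completes the proof of (\ref{main}).

\subsection*{Discussions.} The distinction between genuine and false
noncommutativity made in \cite{S} thus takes a quantitative form. At
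$B=\theta^{-1}$ the space is infinitely far from any commutative one. For every
other $B$ the squared distance is $\frac12\tr|\theta|+O(\|\theta\|)$. That it is
finite follows already from \cite{HR,G,GS}; the new information is its size.
When all $\theta_m$ are equal, the factor $25$ which \cite{GS} leaves between the
upper bound and the uncertainty bound becomes $1+O(1/D)$. For a single
coordinate, (\ref{dir}) lowers the constant from $5/\sqrt2$ to $2$ in every
dimension.

In no dimension can the constant $C$ in (\ref{main}) be taken arbitrarily small.
For $D=2$, scaling and the strict inequality give $\delta^2=(1+c)\theta_1$ with
some $c>0$. Keeping only the largest block, we get $\delta^2\ge(1+c)\|\theta\|$ for
every $D$. This exceeds $\tau+\frac12c\|\theta\|$ when the other blocks are small.

The result also gives the cost of changing $\theta$ into any other antisymmetric
matrix $\theta'$, the problem considered in \cite{G,GS}. If $X$ in (\ref{delta})
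is required to have type $\theta'$, then (\ref{main}) and (\ref{dir}) hold with
$\theta-\theta'$ in place of $\theta$. For the upper bounds, carry out the
construction for $\theta-\theta'$, with zero components along its kernel, and add
to both tuples the same tuple of type $\theta'$ on a new tensor factor. For the
lower bound, add a tuple of type $-\theta'$ to both and use (\ref{unc}).

We have not computed the best value of $C$, nor the exact value of $\delta$ in the
plane. The obstruction to $\delta^2=\tau$ found above disappears at $D=14$, and we
do not know whether equality holds for equal $\theta_m$ in high enough dimension.

\end{document}
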